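\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Trop}{\mathrm{Trop}^+}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unitarity in Generalized Scattering Amplitudes]{Unitarity in Generalized Scattering Amplitudes: All Residues, Positroid Gluing and Factorization Channels}
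\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a pole, an ordinary tree amplitude becomes a product of two smaller ones. We find the rule that replaces this for the generalized biadjoint scalar amplitudes $m^{(k)}_n$ of Cachazo, Early, Guevara and Mizera (CEGM), and for Grassmannian string integrals.

Each connected positroid has an amplitude of its own. For all $(k,n)$ and every cone of the positive tropical Grassmannian, we prove that the residue of $m^{(k)}_n$ is an explicit Mellin--Barnes integral of the product of the amplitudes of the cells in the corresponding subdivision of the hypersimplex. The same rule applies to each cell, so it determines all CEGM amplitudes recursively. The proof replaces the overdetermined conditions for gluing the cells by a unitriangular system of equalities between Pl\"ucker coordinates.

We also show that every positroid amplitude is a residue of $m^{(k)}_n$, and we prove Early's factorization conjecture for all $k$ and $n$. All three results hold at finite $\alpha'$.
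\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1960, Richard Cutkosky \cite{Cut} gave a rule for the singularities of a Feynman diagram: cut it, multiply the pieces, and integrate over the momenta that cross the cut. For a tree nothing is left to integrate, and the residue at a pole is a product of two smaller amplitudes. This is the form that unitarity takes at tree level.

Cachazo, Early, Guevara and Mizera \cite{CEGM} extended the biadjoint scalar amplitude from $n$ points on a line to $n$ points in $\mathbb{CP}^{k-1}$. Their rational function $m^{(k)}_n$ has a pole for each coarsest regular positroidal subdivision of the hypersimplex $\Delta_{k,n}$. For $k\ge3$ the residues are in general not products, and to our knowledge no rule of Cutkosky's kind has been found. In \cite{E21}, Early named a constructive description of all residues as a central goal, reported that it was thought to be out of reach, and built a noncrossing deformation of $m^{(k)}_n$ as a tractable substitute.

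We give such a description for the undeformed amplitude. A subdivision plays the role of the cut and its cells are the pieces. The integral runs over kinematic invariants that the cells exchange at common vertices. The rule is uniform in the subdivision, so it does not depend on a classification of the poles, and we do not offer one.

\subsection{Outline of the Introduction}
Section \ref{sec:summary} states the results and compares them with earlier work, and Section \ref{sec:structure} says where they are proved. Section \ref{sec:notation} fixes notation. Section \ref{sec:motivation} works out the first case in which an integral is needed.

\subsection{Background and Summary of Results}\label{sec:summary}

Let $M\subseteq\binom{[n]}{k}$ be the set of bases of a connected positroid, $\Pi_M$ its cell in the nonnegative Grassmannian, and $\Omega_M$ the canonical form of the cell. Put $d_M=\dim\Pi_M-n+1$. The \emph{positroid amplitude} is
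\begin{equation}\label{eq:amp}
\cA_M(s)=(\alpha')^{d_M}\int_{\Pi_M/\R_{>0}^n}\Omega_M\prod_{J\in M}p_J^{\alpha's_J},
\end{equation}
where $s$ lies in the kinematic space $\cK(M)$, defined by $\sum_{J\ni j}s_J=0$ for all $j$. We allow $\alpha'=0$, meaning the limit $\alpha'\to0$, which we also call $m_M$. For the uniform positroid, $\cA_M=\cA^{(k)}_n$ is the Grassmannian string integral of Arkani-Hamed, He and Lam, and $m_M=m^{(k)}_n$ up to the overall sign convention \cite{AHL}.

Fix a connected positroid $N$. The cones $\sigma$ of its positive tropicalization $\Trop N$ index the regular positroidal subdivisions of the polytope of $N$. Write $\cS_\sigma$ for the set of maximal cells, $L_\sigma$ for the span of $\sigma$, and $q_\sigma$ for its dimension modulo lineality. For $s$ in an open subset of $L_\sigma^\perp$, the residue at $\sigma$ is defined by
\begin{equation}\label{eq:resdef}
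\cA_N(s+\epsilon s')\sim\epsilon^{-q_\sigma}\,\Res_\sigma\cA_N(s)\int_{\sigma/\Lin_N}e^{-\langle s',\lambda\rangle}d\lambda\qquad(\epsilon\to0^+).
\end{equation}
For a ray with primitive generator $\rho$ this is the usual residue at the pole $\eta_\rho=\langle s,\rho\rangle$. In general it is the iterated residue along any complete flag of faces of $\sigma$.

Our main result computes every such residue. The open cones $\cD_M\subset\cK(M)$ in the statement are defined in Section \ref{sec:notation}.

\begin{thm}[Cutting rule]\label{thm:main}
Let $\sigma$ be any cone of $\Trop N$. Definition \ref{def:H} constructs a positive integer $c_\sigma$, a rational vector space $H_\sigma$ of dimension
\[
\ell=\sum_{M\in\cS_\sigma}d_M-(d_N-q_\sigma),
\]
and linear maps $H_\sigma\to\cK(M)$, $\nu\mapsto\nu^M$, with $\sum_M\nu^M=0$. For all $\alpha'\ge0$ and all $s^M$ with real part in $\cD_M$,
\begin{equation}\label{eq:main}
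\Res_\sigma\cA_N\Big(\sum_{M\in\cS_\sigma}s^M\Big)=\frac1{c_\sigma}\int_{H_\sigma}\ \prod_{M\in\cS_\sigma}\cA_M\big(s^M+\ii\nu^M\big)\,\frac{d\nu}{(2\pi)^\ell}.
\end{equation}
For $\alpha'>0$ the integral converges absolutely. For $\alpha'=0$ we read it as the limit with a factor $e^{-\epsilon|\nu|^2}$ inserted.
\end{thm}

The sums $\sum_Ms^M$ fill an open subset of the complexification of $L_\sigma^\perp$, so \eqref{eq:main} determines the residue. When $\ell=0$, as always happens for $k=2$, the residue is a product. Since the theorem applies to the cells as well, it determines every $m_N$ recursively (Corollary \ref{cor:recursion}). Moreover, the factors in \eqref{eq:main} already belong to the theory.

\begin{thm}\label{thm:positroid}
For every connected positroid $M$ there is a cone $\sigma$ of $\Trop G(k,n)$, with $q_\sigma=k(n-k)-\dim\Pi_M$, such that $\Res_\sigma\cA^{(k)}_n$ is the composition of $\cA_M$ with a linear surjection $L_\sigma^\perp\to\cK(M)$.
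\end{thm}

In particular $m^{(2)}_n$ is a $(k-2)(n-k-2)$-dimensional residue of $m^{(k)}_n$ (Corollary \ref{cor:k2}). Cachazo and Early \cite{CE} proved this for $k=3$ and proposed a residue of this dimension for all $k$. We do not compare our cone with their list of poles.

Our last result produces products of CEGM amplitudes themselves. Let $\mathbf S=(S_1,\dots,S_k)$ be a partition of $[n]$ into consecutive cyclic intervals, of which $d\ge2$ have more than one element. Early \cite[Section 2.4]{E22} attached to it $(d-1)(k-1)$ planar kinematic invariants: the invariant $\eta_{\mathbf S}$, and the other distinct nonzero invariants obtained by merging one run of consecutive blocks. He conjectured that their iterated residue, in some order beginning with $\eta_{\mathbf S}$, is a product of $d$ amplitudes.

\begin{thm}[Early's factorization conjecture]\label{thm:early}
Take the residue of $\cA^{(k)}_n$ at $\eta_{\mathbf S}$, and then at the other invariants in any order. For all $\alpha'\ge0$ the result is
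\[
\prod_{j:\,|S_j|\ge2}\cA^{(k)}_{n_j}(s^j),\qquad n_j=|S_j|+k-1,
\]
with the explicit kinematics $s^j$ of Theorem \ref{thm:product}.
\end{thm}

Here $\sum n_j=n+k(d-1)$, as dimensions require. The sum is written as $n+d(k-1)$ in \cite{E22}, which agrees in the generic case $d=k$.

Previous results on residues concern special cases. They include the computation of boundaries for $n\le9$ \cite{HRZ} and the cases studied in \cite{CE,E22}. Soft limits \cite{GG} and split kinematics \cite{GS} give factorizations of a different kind.

We use several known ideas. Boundary strata of the Chow quotient have been compared with compatible families of cells since the work of Kapranov \cite{Kap} and Lafforgue \cite{Laf}; see also \cite{HKT,Cor}. The positive strata were constructed by Arkani-Hamed, Lam and Spradlin \cite{ALS}. The principle that the residue of a stringy integral is an integral over a boundary stratum is from \cite{AHL}. Our charts are a version of Talaska's totally positive bases \cite{Tal}; see \cite{Bor} for a related use of three-term relations.

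These results do not give \eqref{eq:main}. The conditions for cells to agree on their overlaps are highly redundant, and the redundancies are nonlinear, so one cannot simply impose them by delta functions. The new ingredient is Theorem \ref{thm:glue}, which selects a complete intersection among them with Jacobian exactly one.

\subsection{Structure of the paper}\label{sec:structure}
\begin{itemize}
\item Section \ref{sec:free} gives a Pl\"ucker chart for each positroid cell.
\item Section \ref{sec:strata} writes each residue as an integral over a stratum.
\item Sections \ref{sec:glue} and \ref{sec:cut} construct the gluing equations and prove Theorem \ref{thm:main}.
\item Section \ref{sec:linear} proves Theorem \ref{thm:positroid}.
\item Sections \ref{sec:product} and \ref{sec:blades} construct a family of product channels and deduce Theorem \ref{thm:early}.
\end{itemize}

\subsection{Notation and Key Definitions}\label{sec:notation}

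Throughout, $2\le k\le n-2$. We write $Sab=S\cup\{a,b\}$ and $J-a+b=(J\setminus\{a\})\cup\{b\}$. In the \emph{Gale order}, $I\le J$ if $|I\cap[t]|\ge|J\cap[t]|$ for all $t$. A matroid $M$ has a least basis $I_M$ and a greatest basis, and every basis other than the greatest can be raised by one exchange.

The lineality space $\Lin_M\subset\R^M$ consists of the functions $J\mapsto\sum_{j\in J}w_j$. Its annihilator is $\cK(M)$. For $M\subseteq N$ we embed $\cK(M)$ in $\cK(N)$ by extending by zero. Rational subspaces and quotients of a coordinate space carry the Lebesgue measure for which their lattice has covolume one.

For $a<b<c<d$ we have the relation
\begin{equation}\label{eq:three}
p_{Sac}\,p_{Sbd}=p_{Sab}\,p_{Scd}+p_{Sad}\,p_{Sbc}.
\end{equation}

\begin{defn}
A \emph{diagonal} of a positroid $M$ is a pair $\{Sac,Sbd\}\subseteq M$ as above. A \emph{square} $Q$ of $M$ consists of a diagonal together with a pair $\{K,K'\}\subseteq M$ equal to $\{Sab,Scd\}$ or $\{Sad,Sbc\}$. We put
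\[
u_Q(x)=x_K+x_{K'}-x_{Sac}-x_{Sbd},
\]
and we let $\cD_M$ be the set of combinations of all the $u_Q$ with strictly positive coefficients.
\end{defn}

By \eqref{eq:three}, each diagonal carries one or two squares, and if $\{Sab,Scd\}$ or $\{Sad,Sbc\}$ lies in $M$ then so does the diagonal. Let $v\oplus v'=-\alpha'\log(e^{-v/\alpha'}+e^{-v'/\alpha'})$, which is $\min(v,v')$ when $\alpha'=0$. In the variables $x_J=-\alpha'\log p_J$ the relations become
\begin{equation}\label{eq:rel}
\bigoplus_{Q\text{ on }\delta}u_Q(x)=0\qquad\text{for each diagonal }\delta.
\end{equation}
Let $X_M\subset\R^M$ be their solution set. At $\alpha'=0$ it is $\Trop M$.

Finally, suppose that $p_A=1$ and put $w_{ab}=p_{A-a+b}$. Expanding the determinant gives \cite[Section 5]{Pos}
\begin{equation}\label{eq:cross}
p_J=\sum_{\beta:A\setminus J\to J\setminus A}(-1)^{\mathrm{cr}(\beta)}\prod_{a}w_{a,\beta(a)},
\end{equation}
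where $\beta$ runs over bijections and $\mathrm{cr}(\beta)$ counts crossings of the chords $\{a,\beta(a)\}$.

\subsection{Motivation}\label{sec:motivation}

For $k=2$, adjacent cells of a subdivision share a facet that has no moduli, and this is why residues are products. For $k=3$ they can share a configuration of points on a line.

\begin{example}\label{ex:36}
The pole $\eta_{256}$ of $m^{(3)}_6$ splits $\Delta_{3,6}$ along $x_1+x_2=1$. In one cell the points $3,4,5,6$ are collinear, and in the other the points $1$ and $2$ coincide. Each cell has a five-point amplitude
\[
m_5(a,b,c,d,e)=\frac1{ab}+\frac1{bc}+\frac1{cd}+\frac1{de}+\frac1{ea}.
\]
The cells share the cross-ratio $p_{134}p_{156}/p_{136}p_{145}$, so $\ell=1$, and \eqref{eq:main} reads
\[
\Res m^{(3)}_6=\int_\R m_5(a,b+\ii\nu,c+\ii\nu,d,e-\ii\nu)\,m_5(a',b'-\ii\nu,c'-\ii\nu,d',e'+\ii\nu)\,\frac{d\nu}{2\pi}.
\]
Only products with poles on both sides of the contour survive. There are $3\cdot3+2\cdot2=13$ of them, one for each maximal cone containing this ray. One is
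\[
\int_\R\frac{d\nu/2\pi}{(b+\ii\nu)(c+\ii\nu)(b'-\ii\nu)(c'-\ii\nu)}=\frac{b+c+b'+c'}{(b+b')(b+c')(c+b')(c+c')},
\]
the contribution of a bipyramid in $\Trop G(3,6)$. Thus a nonsimplicial cone arises from gluing two ordinary Feynman diagrams.
\end{example}

\section{Free Bases: Parameterizing Positroid Cells}\label{sec:free}

Let $M$ be a positroid and $I=I_M$. We need a chart for $\Pi_M$ whose definition can be compared from one positroid to another.

\begin{defn}
The \emph{span} of $J\in M$ is the smallest interval $[i,j]$ of $1<\dots<n$ outside which $J$ agrees with $I$. It is empty for $J=I$. Otherwise $i\in I\setminus J$ and $j\in J\setminus I$, since $I\le J$. A \emph{partner} of $J$ is a basis
\[
J^*=J-b-j+i+c\in M,\qquad i<b<c<j,\quad b\in J,\quad c\notin J.
\]
We call $J$ \emph{free} if it has no partner, and write $\cF(M)$ for the set of free bases. In particular $I$ is free.

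Write $K\prec_MJ$ if the span of $K$ is strictly contained in that of $J$, or if the spans are equal and $K$ has the larger sum of elements.
\end{defn}

\begin{lem}\label{lem:rec}
If $J^*$ is a partner of $J$, then $\{J,J^*\}$ is a diagonal, and every other basis in its relation precedes $J$ in the order $\prec_M$.
\end{lem}

\begin{proof}
With $S=J-b-j$ the relation is $p_{Sic}p_{Sbj}=p_{Sib}p_{Scj}+p_{Sij}p_{Sbc}$. The sets $Sic$, $Sib$, $Sij$, $Sbc$ contain $i$ or omit $j$, so their spans are smaller. The set $Scj$ has the same span and a larger sum.
\end{proof}

\begin{prop}[cf.\ \cite{Tal}]\label{prop:chart}
If $J\ne I$ is free with span $[i,j]$, then $J-j+i\in M$. The free Pl\"ucker coordinates map the cone over $\Pi_M$ diffeomorphically onto $\R_{>0}^{\cF(M)}$, and
\[
\bigwedge_{J\in\cF(M)}d\log p_J=\pm\, d\log p_I\wedge\Omega_M.
\]
\end{prop}

\begin{proof}
We recall Postnikov's parameterization \cite[Section 6]{Pos}. The cell is indexed by a Le-diagram, which is a set of pairs $(i,j)$, called dots, with $i\in I$, $j\notin I$ and $i<j$. Normalize $p_I=1$. Then $w_{ij}=p_{I-i+j}$ is the weighted count of paths from $i$ to $j$ in the hook network, where the horizontal edge entering a dot has weight $t_{ij}>0$. These weights parameterize $\Pi_M$, and $\Omega_M=\pm\bigwedge d\log t_{ij}$ \cite{ABCGPT,Lam}.

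The entry $w_{ij}$ involves only dots whose intervals lie in $[i,j]$. If $(i,j)$ is a dot, then
\begin{equation}\label{eq:hook}
w_{ij}=\gamma_{ij}+t_{ij}\beta_{ij},
\end{equation}
where $\gamma_{ij}$ and $\beta_{ij}>0$ involve only dots with smaller intervals.

We claim that a free basis $J$ with span $[i,j]$ exists exactly when $(i,j)$ is a dot, that it is then unique, and that $p_J=t_{ij}\beta_{ij}\,p_{J-j+i}$ with $J-j+i\in M$. This makes the change from $\log t_{ij}$ to $\log p_J$ unitriangular, which proves the proposition.

The bases that agree with $I$ outside $[i,j]$ form the positroid of the part of the network inside $[i,j]$. So we may assume $[i,j]=[1,n]$, with $1\in I$ and $n\notin I$. Let $M'=\{K\subseteq[2,n-1]:K1\in M\}$. This is a matroid; let $K_0$ be its greatest basis.

\emph{Step 1: if $Kn$ is free with span $[1,n]$, then $K=K_0$.} Put $J=Kn$ and suppose that $K1\notin M$. Since $1$ is not a loop, $J-b+1\in M$ for some $b\ne n$. Since $n$ is not a coloop, $J-n+c\in M$ for some $c\ne1$. With $S=J-b-n$, both $S1n$ and $Sbc$ are bases, so the diagonal on $\{1,b,c,n\}$ lies in $M$. If $c<b$, it contains $S1b=K1$. If $b<c$, it contains the partner $S1c$. Both are impossible, so $K\in M'$. Partners of $J$ now correspond to exchanges that raise $K$ in $M'$. Hence $K=K_0$.

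\emph{Step 2: if $K_0n\in M$, then $(1,n)$ is a dot.} By \eqref{eq:three}, the ratio $p_{Kn}/p_{K1}$ does not increase when $K\in M'$ is raised by an exchange. It is positive at $K_0$, so $Kn\in M$ for all $K\in M'$. By \eqref{eq:cross}, changing only $w_{1n}$ by $\epsilon$ changes $p_{Kn}$ by $\epsilon\,p_{K1}$ for $K\subseteq[2,n-1]$, and changes no other coordinate. For small $\epsilon$ we therefore stay in $\Pi_M$. If $(1,n)$ were not a dot, then by \eqref{eq:hook} the other entries would determine all the weights, and hence $w_{1n}$. This is a contradiction.

\emph{Step 3: if $(1,n)$ is a dot, then $p_{K_0n}=t_{1n}\beta_{1n}p_{K_01}$.} The coordinate $p_{K_0n}$ is affine in $t_{1n}$ with slope $\beta_{1n}p_{K_01}$. Setting $t_{1n}=0$ erases the corner dot and leaves a Le-diagram with the same $I$ and the same $M'$. By Step 2 for that diagram, the constant term vanishes. Thus $K_0n$ is a basis, and it is free by the choice of $K_0$.
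\end{proof}

\begin{example}
For the uniform positroid, the free bases are $[k]$ and the rectangles $[1,i-1]\cup[j-k+i,j]$ with $i\le k<j$.
\end{example}

\section{Strata and Residues}\label{sec:strata}

Fix a connected positroid $N$. The set $\Trop N$ is a union of faces of the polyhedral cone $\{u_Q\ge0\text{ for all }Q\}$, and these faces are its cones. For a cone $\sigma$, let $\cQ_\sigma$ be the set of squares for which $u_Q$ vanishes on $\sigma$. Then
\[
L_\sigma=\{u_Q=0\text{ for all }Q\in\cQ_\sigma\},\qquad\sigma=L_\sigma\cap\{u_Q\ge0\text{ for all }Q\}.
\]
We use the following known facts \cite{ALS,LPW,SW,OPS}; see in particular \cite[Theorem 10.3]{ALS}. All $\pi$ in the relative interior of $\sigma$ induce the same regular subdivision of the polytope of $N$. Its cells are positroid polytopes, and $L_\sigma$ is the space of functions that are affine on each cell. In particular the smallest cone is $\Lin_N$, and $\cD_N$ is open in $\cK(N)$.

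\begin{lem}\label{lem:cells}
Every diagonal of $N$, and every pair of bases differing by one exchange, lies in some $M\in\cS_\sigma$. If a diagonal lies in $M\in\cS_\sigma$, then a square of $N$ on it lies in $M$ if and only if it belongs to $\cQ_\sigma$.
\end{lem}

\begin{proof}
Fix $\pi$ in the relative interior of $\sigma$. For each $M\in\cS_\sigma$, subtracting an affine function from $\pi$ gives $\pi^M\ge0$ vanishing exactly on $M$. The second statement follows by evaluating $u_Q(\pi)=u_Q(\pi^M)$.

An edge of the polytope contains no other vertices, so it lies in a cell. Given a diagonal, take a cell $M$ containing its midpoint, which is the center of an octahedral face of $\Delta_{k,n}$. In any convex combination of vertices giving this center, antipodal vertices have equal coefficients. So $M$ contains an antipodal pair, and since $M$ is a positroid it contains the diagonal.
\end{proof}

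\begin{defn}
The \emph{stratum} $Y_\sigma\subset\R^N$ is the solution set of the equations obtained from \eqref{eq:rel} by keeping only the squares in $\cQ_\sigma$.
\end{defn}

For the smallest cone, $Y_\sigma=X_N$. In general, Lemma \ref{lem:cells} gives
\begin{equation}\label{eq:limit}
Y_\sigma=\{y\in\R^N:\ y|_M\in X_M\text{ for all }M\in\cS_\sigma\}.
\end{equation}
On $Y_\sigma$ we have $u_Q\ge0$ for all $Q\in\cQ_\sigma$. It follows that $L_\sigma$ is exactly the group of translations preserving $Y_\sigma$. We write $y\mapsto\bar y$ for the projection $\R^N\to\R^{\cF(N)}$.

\begin{prop}\label{prop:stratum}
Let $\alpha'\ge0$.
\begin{enumerate}
\item The projection $Y_\sigma\to\R^{\cF(N)}$ is a bijection. Its inverse $y_\sigma(\xi)$ is built from $+$, $-$ and $\oplus$, and for nonfree $J$ the coordinate $y_J$ depends only on the $\xi_K$ with $K\prec_NJ$. It differs from its value at $\alpha'=0$ by $O(\alpha')$, uniformly in $\xi$.
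\item If $\sigma'$ is a face of $\sigma$ and $\pi$ is in the relative interior of $\sigma$, then
\[
\lim_{\theta\to\infty}\big(y_{\sigma'}(\xi+\theta\bar\pi)-\theta\pi\big)=y_\sigma(\xi).
\]
\item The projection is injective on $L_\sigma$, and $\lambda\in L_\sigma$ is integral if and only if $\bar\lambda$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a partner for each nonfree $J$, and solve the relation on that diagonal for $y_J$. By Lemma \ref{lem:rec} this is a recursion. It defines $y_\sigma(\xi)$, which is the only possible point of $Y_\sigma$ over $\xi$. The estimate holds because $|v\oplus v'-\min(v,v')|\le\alpha'\log2$.

Part (2) follows by induction along the recursion, since $u_Q(\pi)$ is zero on $\cQ_\sigma$ and positive on the other squares.

It remains in (1) to see that $y_\sigma(\xi)$ satisfies all the relations. For the smallest cone and $\alpha'>0$ this is Proposition \ref{prop:chart}, and $\alpha'=0$ follows in the limit. For general $\sigma$, apply (2) with $\sigma'$ smallest and pass to the limit in each relation.

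For (3), use one square of $\cQ_\sigma$ on each chosen diagonal to write $\lambda_J=\lambda_K+\lambda_{K'}-\lambda_{J^*}$.
\end{proof}

We give $Y_\sigma$ the Lebesgue measure of the chart $\R^{\cF(N)}$. Let $\cD_\sigma$ be the set of strictly positive combinations of the $u_Q$ with $Q\in\cQ_\sigma$. It is open in $L_\sigma^\perp$, and $\cD_\sigma=\sum_{M\in\cS_\sigma}\cD_M$ by Lemma \ref{lem:cells}. Define
\[
\cR_\sigma(s)=\int_{Y_\sigma/L_\sigma}e^{-\langle s,y\rangle}dy,\qquad\operatorname{Re}s\in\cD_\sigma.
\]

For convergence we use a simple remark. A nonnegative, positively homogeneous, piecewise linear function whose zeros lie in a subspace $L$ is at least $c\dist(\cdot,L)$ for some $c>0$. One checks this on the generators of each cone of linearity. At $\alpha'=0$ the remark applies to $\langle s,y_\sigma(\xi)\rangle$ with $L=\bar L_\sigma$. By Proposition \ref{prop:stratum}(1), for all $\alpha'\ge0$,
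\begin{equation}\label{eq:decay}
\big|e^{-\langle s,y_\sigma(\xi)\rangle}\big|\le Ce^{-c\dist(\xi,\bar L_\sigma)}.
\end{equation}
So $\cR_\sigma$ converges, and it is continuous in $\alpha'\ge0$. For the smallest cone, Proposition \ref{prop:chart} identifies it with \eqref{eq:amp}:
\[
\cA_N(s)=\int_{X_N/\Lin_N}e^{-\langle s,x\rangle}dx.
\]

\begin{prop}\label{prop:res}
Let $\sigma'$ be a face of $\sigma$, and let $s\in\cD_\sigma$ and $s'\in\cD_{\sigma'}$. Then
\[
\lim_{\epsilon\to0^+}\epsilon^{q_\sigma-q_{\sigma'}}\,\cR_{\sigma'}(s+\epsilon s')=\cR_\sigma(s)\int_{(\sigma+L_{\sigma'})/L_{\sigma'}}e^{-\langle s',\lambda\rangle}d\lambda.
\]
\end{prop}

\begin{proof}
Choose a lattice complement $W$ to $\bar L_\sigma$, and substitute $\xi=\zeta+\bar\lambda/\epsilon$ with $\zeta\in W$ and $\lambda\in L_\sigma/L_{\sigma'}$. The expression under the limit becomes
\[
\iint\exp\big(-\langle s+\epsilon s',\,y_{\sigma'}(\zeta+\bar\lambda/\epsilon)\rangle\big)\,d\zeta\,d\lambda.
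\]
At $\alpha'=0$, the function $\langle s,\cdot\rangle$ is nonnegative on $Y_{\sigma'}$ and vanishes exactly on $\sigma+L_{\sigma'}$. The remark above, applied to $s$ and to $s'$, bounds the integrand by $Ce^{-c|\zeta|-c|\lambda|}$ for $\epsilon\le1$.

If $\lambda\notin\sigma+L_{\sigma'}$, the exponent has order $-1/\epsilon$ and the integrand tends to zero. If $\lambda$ is in the relative interior of $\sigma+L_{\sigma'}$, it tends to $e^{-\langle s',\lambda\rangle-\langle s,y_\sigma(\zeta)\rangle}$ by Proposition \ref{prop:stratum}(2). Apply dominated convergence.
\end{proof}

Taking $\sigma'$ smallest gives \eqref{eq:resdef}, with $\Res_\sigma\cA_N=\cR_\sigma$. If $q_\sigma=q_{\sigma'}+1$, the last integral is $1/\langle s',\rho\rangle$, where $\rho$ is the primitive generator of $\sigma$ modulo $L_{\sigma'}$. So $\cR_\sigma$ is the ordinary residue of $\cR_{\sigma'}$ at the simple pole $\langle s,\rho\rangle=0$.

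\section{Gluing the Cells: A Unitriangular System}\label{sec:glue}

Fix $\sigma$ and put $Z=\prod_{M\in\cS_\sigma}X_M$. By \eqref{eq:limit}, the stratum is the set of $z=(z^M)\in Z$ with $z^M_J=z^{M'}_J$ whenever $J\in M\cap M'$. We now choose which of these equations to keep.

\begin{defn}\label{def:home}
Assign to each $J\in N$ a \emph{home} $\mu(J)\in\cS_\sigma$, as follows. The home of $I_N$ is any cell containing it. For any other $J$, let $[i,j]$ be its span in $N$. Let $J^*$ be a partner of $J$ in $N$ if there is one, and $J^*=J-j+i$ otherwise. Let $\mu(J)$ be any cell containing both $J$ and $J^*$. The \emph{gluing set} is
\[
\cG=\{(M,J):\ M\in\cS_\sigma,\ J\in\cF(M),\ M\ne\mu(J)\}.
\]
\end{defn}

Homes exist by Proposition \ref{prop:chart} and Lemma \ref{lem:cells}. Spans and freeness usually change on passing from $N$ to a cell, because the least basis changes. The next lemma says that for $J$ they do not change in its home.

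\begin{lem}\label{lem:home}
Let $M=\mu(J)$. Then $J$ is free in $M$ if and only if it is free in $N$, and $K\prec_MJ$ implies $K\prec_NJ$.
\end{lem}

\begin{proof}
If $J=I_N$ then $J=I_M$ and there is nothing to prove. Otherwise $J^*$ contains $i$ and omits $j$, so it agrees with $I_N$ outside $[i+1,j-1]$. Hence $|J^*\cap[t]|=|I_N\cap[t]|$ for $t\le i$ and for $t\ge j-1$. Since
\[
I_N\le I_M\le J^*
\]
in the Gale order, $I_M$ also agrees with $I_N$ outside $[i+1,j-1]$.

It follows that a basis of $M$ has span contained in $[i,j]$ with respect to $M$ exactly when it does with respect to $N$. The same holds for span equal to $[i,j]$. This proves the statement about the orders, and shows that $J$ has span $[i,j]$ in $M$. So a partner of $J$ in $M$ is a partner in $N$. Conversely, if $J$ has a partner in $N$, then $J^*$ is a partner in $M$.
\end{proof}

Define linear maps $\Phi$ and $\xi$ on $\bigoplus_M\R^M$ by
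\[
\Phi(z)=\big(z^M_J-z^{\mu(J)}_J\big)_{(M,J)\in\cG},\qquad\xi(z)=\big(z^{\mu(J)}_J\big)_{J\in\cF(N)}.
\]

\begin{thm}\label{thm:glue}
For every $\alpha'\ge0$, the map $(\Phi,\xi):Z\to\R^\cG\times\R^{\cF(N)}$ is a measure-preserving homeomorphism, and its inverse is built from $+$, $-$ and $\oplus$. The zero set of $\Phi$ in $Z$ is $Y_\sigma$.
\end{thm}

\begin{proof}
The chart coordinates of $Z$ are the $z^M_J$ with $J\in\cF(M)$. By Lemma \ref{lem:home}, their indices $(M,J)$ are the elements of $\cG$ together with the pairs $(\mu(J),J)$ for $J\in\cF(N)$. So they match the components of $(\Phi,\xi)$ one for one.

Order these indices by a linear extension of $\prec_N$ on $J$, and put $(\mu(J),J)$ first among those with the same $J$ when it occurs. A component of $\xi$ is its own chart coordinate. A component of $\Phi$ is its own chart coordinate minus $z^{\mu(J)}_J$.

If $J$ is free in $N$, then $z^{\mu(J)}_J$ is an earlier chart coordinate. Otherwise $J$ is not free in $\mu(J)$. By Proposition \ref{prop:stratum}(1) for that cell, $z^{\mu(J)}_J$ is a function of chart coordinates $z^{\mu(J)}_K$ with $K\prec_{\mu(J)}J$. These are earlier by Lemma \ref{lem:home}. Thus the map is unitriangular, which proves the first statement.

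The zero set of $\Phi$ contains $Y_\sigma$. Both are mapped bijectively onto $\R^{\cF(N)}$ by $\xi$, so they are equal.
\end{proof}

\section{The Cutting Rule}\label{sec:cut}

The space $V=\bigoplus_{M\in\cS_\sigma}\Lin_M$ acts on $Z$ by translation. Let $V_\Z$ be its lattice of integer vectors.

\begin{defn}\label{def:H}
For $\nu\in\R^\cG$, define $\nu^M\in\R^M$ by $\langle\nu,\Phi(z)\rangle=\sum_M\langle\nu^M,z^M\rangle$. Explicitly, each $\nu_{M,J}$ is added to the invariant $s_J$ of the cell $M$ and subtracted from the invariant $s_J$ of the cell $\mu(J)$. Put
\[
H_\sigma=\Phi(V)^\perp=\{\nu:\ \nu^M\in\cK(M)\text{ for all }M\},\qquad c_\sigma=\big[\Phi(V)\cap\Z^\cG:\Phi(V_\Z)\big].
\]
\end{defn}

So $H_\sigma$ consists of the exchanges that conserve momentum in every cell.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, the kernel of $\Phi$ on $V$ is $L_\sigma$, embedded by restriction to the cells. Indeed, if $\Phi(v)=0$, then translation by $v$ preserves the zero set $Y_\sigma$, so the $v^M$ agree on common bases. The converse is clear, and the identification respects lattices. Since $|\cF(M)|=d_M+n$, we get
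\[
\dim H_\sigma=\Big(\sum_M(d_M+n)-(d_N+n)\Big)-\big(n|\cS_\sigma|-(q_\sigma+n)\big)=\ell.
\]

Let $f(z)=\exp(-\sum_M\langle s^M,z^M\rangle)$, which is invariant under $V$. Let $z(b,\xi)$ be the inverse map in Theorem \ref{thm:glue}, and put
\[
g(b)=\int_{\R^{\cF(N)}/\bar L_\sigma}f\big(z(b,\xi)\big)\,d\xi.
\]
Then $g(0)=\cR_\sigma(\sum_Ms^M)$. Translation by $v\in V$ carries the fiber over $b$ to the fiber over $b+\Phi(v)$ and shifts $\xi$ by a constant. So $g$ is a function on $\R^\cG/\Phi(V)$, the space dual to $H_\sigma$.

Apply \eqref{eq:decay} to each cell. As $(\Phi,\xi)$ is linear, $|f|$ decays exponentially in the distance from $(b,\xi)$ to the image of $V$. This image meets $b=0$ in $\bar L_\sigma$. Hence $g$ is continuous and decays exponentially. If $\alpha'>0$, all derivatives of $\oplus$ of positive order are bounded. The derivatives of $f(z(b,\xi))$ then obey the same estimate, and $g$ is a Schwartz function.

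For $\nu\in H_\sigma$, Theorem \ref{thm:glue} and Fubini's theorem give
\[
\prod_M\cA_M(s^M+\ii\nu^M)=\int_{Z/V}f(z)\,e^{-\ii\langle\nu,\Phi(z)\rangle}dz=c_\sigma\int_{\R^\cG/\Phi(V)}g(b)\,e^{-\ii\langle\nu,b\rangle}db.
\]
The factor $c_\sigma$ appears because the measure on $V/L_\sigma\cong\Phi(V)$ is normalized by $\Phi(V_\Z)$, whereas $db$ is normalized using $\Phi(V)\cap\Z^\cG$. Fourier inversion at $b=0$ is \eqref{eq:main}. For a continuous integrable $g$ it holds with the Gaussian factor, and for a Schwartz function it converges absolutely.
\end{proof}

\begin{example}
In Example \ref{ex:36}, let $M_1$ be the cell $x_1+x_2\ge1$ and $M_2$ the other cell. We may take $M_1$ as the home of each of its bases. Then
\[
\cG=\{M_2\}\times\{134,135,136,145,156,234\}.
\]
We find $c_\sigma=1$, and $H_\sigma\cap\Z^\cG$ is generated by the vector with entries $1$ at $134,156$ and $-1$ at $136,145$.
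\end{example}

\begin{cor}\label{cor:recursion}
If $d_N=0$ then $m_N=1$. Otherwise, for generic $v\in\cK(N)$,
\[
m_N(s)=\sum_{\text{rays }\rho}\frac1{\eta_\rho(s)}\,\Res_\rho m_N\Big(s-\frac{\eta_\rho(s)}{\eta_\rho(v)}\,v\Big).
\]
Together with \eqref{eq:main}, this determines every $m_N$ by induction on the number of bases.
\end{cor}

\begin{proof}
Triangulating $\Trop N$ without new rays writes $m_N$ as a combination of reciprocals of products of $d_N$ distinct forms $\eta_\rho$. No two of these forms are proportional. So $m_N(s+tv)$ has simple poles in $t$ and vanishes at infinity, and the formula is its partial fraction expansion at $t=0$. Every cell of a nontrivial subdivision has fewer bases than $N$.
\end{proof}

\section{Positroid Amplitudes as Residues}\label{sec:linear}

From now on $N=\binom{[n]}k$. In the remaining results the stratum is a linear image of a product, so no Mellin--Barnes integral is needed. It suffices to prove them for $\alpha'=1$. The case $\alpha'>0$ then follows by scaling, and the case $\alpha'=0$ by Proposition \ref{prop:stratum}(1).

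\begin{lem}\label{lem:linear}
Let $U$ be a vector space with a lattice. Let $Z'\subset U$ be a closed submanifold of dimension $k(n-k)+1$ with a smooth positive measure, and let $U_0$ be the group of translations preserving $Z'$. Let $E:U\to\R^N$ be an integral linear map with an integral left inverse, and let $\pi\in\R^N$.

Suppose that on each relatively compact open subset of $Z'$ there are, for large $\theta$, smooth maps $\varphi_\theta$ into $X_N$ such that $\varphi_\theta-\theta\pi\to E$ in $C^1$ and the Jacobians of $\varphi_\theta$ tend to $1$. Then $\pi$ lies in the relative interior of a cone $\sigma$, the map $E$ identifies $U_0$ with $L_\sigma$ together with their lattices, and
\[
\cR_\sigma(s)=\int_{Z'/U_0}e^{-\langle E^{\mathsf T}s,z\rangle}dz.
\]
The map $E^{\mathsf T}:L_\sigma^\perp\to U_0^\perp$ is onto.
\end{lem}

\begin{proof}
Substitute $\varphi_\theta$ into \eqref{eq:rel} and let $\theta\to\infty$. This shows that $\pi\in\Trop N$ and $E(Z')\subseteq Y_\sigma$. Both $X_N$ and $Y_\sigma$ have the chart $\R^{\cF(N)}$, so $E$ has Jacobian $1$ on $Z'$. Its image is therefore open. It is also closed, because $E$ is linear and injective. Since $Y_\sigma$ is connected, $E(Z')=Y_\sigma$.

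A translation preserving $E(Z')$ is a difference of two of its points, so it lies in the image of $E$. Hence $L_\sigma=E(U_0)$. The lattices correspond because of the left inverse. The last two statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positroid}]
We use bridges \cite{ABCGPT,Lam}. If $M$ is not uniform, there is an $a\in\Z/n$ such that
\[
p_J\mapsto p_J+t\,p_{J'},\qquad J'=J-(a+1)+a\quad(a+1\in J,\ a\notin J),
\]
with the other coordinates fixed, is a diffeomorphism from $\Pi_M\times\R_{>0}$ onto a cell $\Pi_{M'}$ with $M'\supsetneq M$. It pulls $\Omega_{M'}$ back to $\pm\Omega_M\wedge d\log t$. Repeating gives a chain $M=M_0\subsetneq\dots\subsetneq M_r=N$, where $r=k(n-k)-\dim\Pi_M$.

Take $Z'=X_M\times\R^r$, and give the $j$th bridge the parameter $\exp(-2^j\theta-v_j)$. This defines measure-preserving maps $\varphi_\theta:Z'\to X_N$. Since $2^j>2+\dots+2^{j-1}$, the $j$th bridge does not change the leading term of $p_J$ for $J\in M_{j-1}$. So Lemma \ref{lem:linear} applies, with $y=E(x,v)$ given by
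\[
y_J=x_J\quad(J\in M),\qquad y_J=v_j+y_{J'}\quad(J\in M_j\setminus M_{j-1}).
\]
These formulas also give an integral left inverse. Finally $U_0=\Lin_M\times\R^r$, so the integral in the lemma is $\cA_M$.
\end{proof}

\begin{cor}\label{cor:k2}
Up to a surjective linear change of kinematics, $\cA^{(2)}_n$ is the residue of $\cA^{(k)}_n$ at a cone with $q_\sigma=(k-2)(n-k-2)$.
\end{cor}

\begin{proof}
Let $A=[k]$ and $M=\{J:|J\setminus A|\le2\}$. Label the vertices of a polygon $k,\dots,1,k+1,\dots,n$ in this order, and take a positive point of $G(2,n)$ with coordinates $\langle ab\rangle>0$. Put $p_A=1$ and $w_{ab}=\langle ab\rangle$ for $a\le k<b$. This matrix has rank two, and \eqref{eq:cross} gives
\[
p_{A-a-a'+b+b'}=\langle aa'\rangle\langle bb'\rangle.
\]
So we obtain a point of $\Pi_M$. Its free coordinates other than $p_A$ are
\[
\langle a,k+1\rangle,\quad\langle k,b\rangle,\quad\langle a,a+1\rangle\langle k+1,k+2\rangle,\quad\langle k-1,k\rangle\langle b,b+1\rangle.
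\]
Thus $\dim\Pi_M=2n-4$. The brackets that occur are the sides and diagonals of a triangulation. A torus-invariant monomial in them has the same degree in the sides $\langle a,a+1\rangle$ as in the sides $\langle b,b+1\rangle$. So the two charts have the same torus-invariant monomials, and the two torus quotients are identified with their measures.

Hence $\cA_M(s)=\cA^{(2)}_n(\tilde s)$, where $\prod p_J^{s_J}=\prod\langle ab\rangle^{\tilde s_{ab}}$. Every $\tilde s$ arises, since momentum conservation gives $\sum\tilde s_{aa'}=\sum\tilde s_{bb'}$. Now apply Theorem \ref{thm:positroid}.
\end{proof}

\section{Product Channels From Planar Assignments}\label{sec:product}

Fix $A\in\binom{[n]}k$ and a partition of $[n]\setminus A$ into nonempty cyclic intervals $P_1,\dots,P_r$ of $[n]$. Give $B_j=A\cup P_j$ the induced cyclic order.

\begin{defn}
An \emph{assignment} for $J$ is a map $\phi:A\setminus J\to[r]$ that takes each value $j$ exactly $|J\cap P_j|$ times. It is \emph{planar} if it comes from a bijection $A\setminus J\to J\setminus A$ with no crossings.

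A matrix $\tau\in\R^{A\times[r]}$ is \emph{admissible} if, for every $J$, the cost $\sum_a\tau_{a,\phi(a)}$ has a unique minimizer $\phi_J$, and $\phi_J$ is planar. We then write $\pi_J$ for the minimum and put
\[
J_j=\big(A\setminus\phi_J^{-1}(j)\big)\cup(J\cap P_j)\in\binom{B_j}k.
\]
Let $\chi_{aj}(J)$ be $1$ if $a\notin J$ and $\phi_J(a)=j$, and $0$ otherwise.
\end{defn}

The vector $\pi$ consists of tropical minors, as in the Stiefel map of Fink and Rinc\'on \cite{FR}.

\begin{thm}\label{thm:product}
Let $\tau$ be admissible. Then $\pi$ lies in the relative interior of a cone $\sigma$ with $q_\sigma=(r-1)(k-1)$, and
\[
\Res_\sigma\cA^{(k)}_n(s)=\prod_{j=1}^r\cA^{(k)}_{|B_j|}(s^j),\qquad s^j_K=\sum_{J:\,J_j=K}s_J.
\]
The map $s\mapsto(s^j)$ is onto the product of the kinematic spaces. Modulo lineality, the lattice of $L_\sigma$ is generated by the $\chi_{aj}$.
\end{thm}

\begin{proof}
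Take positive points $p^j$ of $G(k,B_j)$ with $p^j_A=1$. Define a point $p$ of $G(k,n)$ by $p_A=1$ and
\[
w_{ab}=e^{-\theta\tau_{aj}}\,p^j_{A-a+b}\qquad(b\in P_j).
\]
Group the terms of \eqref{eq:cross} by assignment. By Laplace expansion, each group is a signed product of one Pl\"ucker coordinate of each $p^j$, times a power of $e^{-\theta}$. For a planar assignment the sign is $+$, as one sees from the coefficient of a noncrossing bijection. Therefore
\begin{equation}\label{eq:lead}
p_J=e^{-\theta\pi_J}\Big(\prod_jp^j_{J_j}+o(1)\Big),
\end{equation}
locally uniformly with derivatives. In particular $p$ is positive for large $\theta$.

Next we compare forms. Call a cyclic interval of size $k$ a \emph{window}. In this chart the canonical form of the top cell is $\pm\prod dw_{ab}/\prod_Wp_W$, where $W$ runs over windows \cite{ABCGPT,Lam}.

The sets $W\setminus A$ and $A\setminus W$ lie on complementary arcs, so there is only one noncrossing bijection between them. It matches the last element of $W\setminus A$ to the first element of $A$ after $W$, and so on in nested order. If $W$ misses $P_j$, then $W_j=A$. Otherwise $W\cap P_j$ is an interval of $W$. In passing from $W$ to $W_j$, the elements of $W\setminus A$ after this interval are replaced by equally many elements of $A$ immediately after $W$, and likewise on the other side. So $W_j$ is the window of $B_j$ in which $W\cap P_j$ occupies the same positions as in $W$.

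Thus $W\mapsto W_j$ is a bijection from the windows meeting $P_j$ to the windows of $B_j$ other than $A$. Each $a\in A$ is omitted by exactly $|P_j|$ windows of $B_j$. It follows that $\sum_W\pi_W=\sum_{a,j}|P_j|\tau_{aj}$, so the powers of $e^{-\theta}$ in the numerator and denominator of the form cancel. By \eqref{eq:lead}, the form tends to the product of the canonical forms of the $G(k,B_j)$.

Now apply Lemma \ref{lem:linear} with $Z'=\R\times\prod_j\{x^j\in X_{\binom{B_j}k}:x^j_A=0\}$, where the first factor rescales all coordinates, and
\[
E(x_0,x^1,\dots,x^r)_J=x_0+\sum_jx^j_{J_j}.
\]
An integral left inverse is $x_0=y_A$ and $x^j_K=y_K-y_A$. The group $U_0$ has dimension $1+\sum_j(|B_j|-1)=n+(r-1)(k-1)$. Its lattice is generated by the constants and by the indicator functions of $b\in K$ and of $a\notin K$ on each factor, for $b\in P_j$ and $a\in A$. The map $E$ sends the first two kinds to lineality vectors and the last kind to the $\chi_{aj}$.
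\end{proof}

Admissible matrices always exist. Given $J$, read the circle in increasing order, regarding the elements of $J\setminus A$ as opening parentheses and those of $A\setminus J$ as closing ones. Repeatedly match an opening parenthesis with a closing one that immediately follows it among those still unmatched. This \emph{parenthesis matching} has no crossings.

\begin{lem}\label{lem:paren}
Choose $b_j\in P_j$, and let $\tau_{aj}$ be the square root of the length of the increasing arc from $b_j$ to $a$. Then $\tau$ is admissible, and $\phi_J$ is given by the parenthesis matching.
\end{lem}

\begin{proof}
Place all elements of $J\cap P_j$ at $b_j$, and view a minimizer as a set of arcs. Suppose that an arc $[b,a]$ contains in its interior the start $b'$ of another arc $[b',a']$, but does not contain that whole arc. Let their lengths be $l$ and $l'$. Replace them by $[b',a]$, of length $l_0<\min(l,l')$, and $[b,a']$, of length at most $l+l'-l_0$. By strict concavity this lowers the cost, a contradiction.

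So an arc contains every arc that starts in its interior. It follows that a closing parenthesis immediately preceded by an opening one is assigned to the part containing it. Remove such a pair and use induction.
\end{proof}

\section{Kinematic Blades and the Factorization Conjecture}\label{sec:blades}

The planar kinematic invariant of $K$ is \cite{E21}
\[
\eta_K=-\frac1n\sum_J\min_tL_t(e_J-e_K)\,s_J,\qquad L_t(x)=x_{t+1}+2x_{t+2}+\dots+(n-1)x_{t-1}.
\]
When $\sum x_i=0$ we have $L_{t+1}(x)-L_t(x)=nx_t$. So on the kinematic space, $\eta_K$ is the pairing of $s$ with
\begin{equation}\label{eq:blade}
J\mapsto\max_t\big(|K\cap[t]|-|J\cap[t]|\big).
\end{equation}
This vector lies in $\Trop G(k,n)$ \cite{E19,EL}. For a partition into consecutive intervals with decorations $r_i$, the kinematic blade is $\eta_K$, where $K$ consists of the last $r_i$ elements of the $i$th block for each $i$. We use this normalization, as do the tables of \cite{E22}. Within a block the quantity in \eqref{eq:blade} falls and then rises, so its maximum is attained at the end of a block.

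Let $\mathbf S$ be as in Theorem \ref{thm:early}, rotated so that $S_k$ ends at $n$. Call the gap between $S_i$ and $S_{i+1}$ the \emph{cut} $i\in\Z/k$. For a cyclic interval $C$ of cuts, put
\[
\h_C(J)=\max_{i\in C}f_J(i),\qquad f_J(i)=i-|J\cap(S_1\cup\dots\cup S_i)|.
\]
The vector $\h_{\Z/k}$ gives $\eta_{\mathbf S}$. For $2\le|C|\le k-1$, the vector $\h_C$ gives the blade obtained by erasing the cuts outside $C$ and adding the decorations of the merged blocks. These are Early's invariants. For $|C|=1$ it is a lineality vector.

\begin{proof}[Proof of Theorem \ref{thm:early}]
Let $a_i$ be the last element of $S_i$, let $A=\{a_1,\dots,a_k\}$, and let $D=\{j:|S_j|\ge2\}$. Apply Theorem \ref{thm:product} to the parts $P_j=S_j\setminus\{a_j\}$, $j\in D$, and the matrix of Lemma \ref{lem:paren}. We obtain a cone $\sigma$ with $q_\sigma=(d-1)(k-1)$ whose residue is the required product. It remains to identify this residue with the iterated one.

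\emph{Step 1: the $\h_C$ generate the lattice of $L_\sigma$ modulo lineality.} For a cut $c\ne i$, let $\chi^c_i(J)$ be $1$ if $a_i\notin J$ and its arc in the parenthesis matching passes the cut $c$, and $0$ otherwise. Starting from $c$, count closing minus opening parentheses. At the cut $i$ this count is $f_J(i)-f_J(c)$. The arc passes $c$ exactly when the count reaches a new maximum at $a_i$. Hence
\begin{equation}\label{eq:chi}
\chi_i^c=\h_{[c,i]}-\h_{[c,i-1]}.
\end{equation}
Each $\chi_i^c$ is a sum of functions $\chi_{a_ij}$. Conversely, up to lineality, each $\chi_{a_ij}$ is an integer combination of the $\chi_i^c$. So the claim follows from Theorem \ref{thm:product}. Since $\h_C$ lies in both $L_\sigma$ and $\Trop G(k,n)$, it lies in $\sigma$.

\emph{Step 2: the distinct nonzero blades form a lattice basis.} If $i+1\notin D$, then $f_J(i)\le f_J(i+1)$ for all $J$. So we may drop initial cuts from $C$ until it is a single cut or has the form $[j-1,e]$ with $j\in D$.

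Extend $D$ periodically to the integers, and let $j^-<j$ be the preceding element. If $e\ge j^-+k-1$, then each omitted cut is dominated by the cut $j-1$, and $\h_C=\h_{\Z/k}$. The remaining vectors are
\[
\h_{j,e}:=\h_{[j-1,e]},\qquad j\in D,\quad j\le e\le j^-+k-2.
\]
Their number is $\sum_{j\in D}(k-1-j+j^-)=(d-1)(k-1)-1$. Together with $\h_{\Z/k}$ they are $q_\sigma$ generators of a lattice of rank $q_\sigma$, so they form a basis.

\emph{Step 3: the coefficient of each $\h_{j,e}$ is nonnegative on $\sigma$.} The points $b_{j^-},b_j,a_e,a_{e+1}$ are in cyclic order. Therefore
\[
u(x)=x_{A-a_e+b_{j^-}}+x_{A-a_{e+1}+b_j}-x_{A-a_e+b_j}-x_{A-a_{e+1}+b_{j^-}}
\]
is one of the functionals $u_Q$, and it is nonnegative on $\sigma$. An arc to $a_e$ or $a_{e+1}$ that starts at $b_{j^-}$ passes the same cuts as one that starts at $b_j$, together with the cuts $j^-,\dots,j-1$. For $j'\in D$ it follows that $u(\chi_i^{j'-1})$ is $1$ if $(j',i)=(j,e)$, is $-1$ if $(j',i)=(j,e+1)$, and is $0$ otherwise.

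By \eqref{eq:chi}, $\h_{j',e'}\equiv\sum_{i=j'}^{e'}\chi_i^{j'-1}$ modulo lineality. So $u(\h_{j',e'})$ is $1$ for $(j',e')=(j,e)$ and $0$ otherwise. Writing $\h_{\Z/k}$ in the same way from some $j'\in D$ with $j'\ne j$ gives $u(\h_{\Z/k})=0$. Thus $u$ is the coefficient of $\h_{j,e}$.

\emph{Conclusion.} List the basis as $\rho_1=\h_{\Z/k},\rho_2,\dots,\rho_{q_\sigma}$, in any order after the first. For $m\ge1$, let $\sigma_m\subseteq\sigma$ be the set where the coefficients of $\rho_{m+1},\dots,\rho_{q_\sigma}$ vanish. By Step 3 it is a face, and by Step 1 it contains $\rho_1,\dots,\rho_m$. So these faces form a complete flag, and by Step 2 the vector $\rho_m$ is the primitive generator of $\sigma_m$ modulo the span of the previous face. Proposition \ref{prop:res} shows that the iterated residue is $\cR_\sigma$.
\end{proof}

\end{document}
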